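\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\step}[1]{\underline{\textsc{Step #1}}}

\title[Weak solutions of reduced MHD]{Global existence, energy equality and partial regularity for three-dimensional reduced magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
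We consider the three-dimensional reduced MHD equations with arbitrary positive viscosity and resistivity, and with no diffusion along the guide field. Every $L^2$ initial datum generates a global weak solution. Although the energy is supercritical, every weak solution satisfies the energy equality and is smooth across the field outside a closed set of zero length in the plane of time and the parallel variable. The main point is that the energy balance holds on almost every Alfv\'en characteristic separately, which prevents concentration along the field. As a consequence, Leray--Hopf solutions of the full MHD system are strongly compact in the limit of a strong guide field, with no anomalous dissipation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/2\pi\Z$ and write the points of $\T^3$ as $(x,z)\in\T^2\times\T$. We study the reduced magnetohydrodynamic equations
\begin{equation}\label{RMHD}\tag{RMHD}
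\begin{aligned}
(\partial_t\mp\partial_z)w^\pm+v^\mp\cdot\nabla w^\pm+(\nabla p,0)&=\Delta(\mu w^\pm+\kappa w^\mp),\\
\Div v^\pm&=0,\\
w^\pm(0,\cdot)&=w_0^\pm .
\end{aligned}
\end{equation}
Throughout the paper $\nabla$, $\Div$ and $\Delta$ act \emph{only on the perpendicular variable $x$}. The unknowns $w^\pm=(v^\pm,\theta^\pm)\in\R^2\times\R$ are the Els\"asser fields $w^\pm=u\pm b$, where $u$ is the velocity and $b$ is the fluctuation of the magnetic field around a guide field in the direction $z$. In terms of the viscosity $\nu>0$ and the resistivity $\eta>0$,
\[
\mu=\frac{\nu+\eta}{2},\qquad \kappa=\frac{\nu-\eta}{2}.
\]
The parallel components $\theta^\pm$ are passive, and the choice $\theta^\pm=0$ gives the classical model of Kadomtsev--Pogutse and Strauss \cite{KP,St}.

Write $w=(w^+,w^-)$ and let $\|\cdot\|$ be the norm of $L^2(\T^3)$. Smooth solutions obey
\begin{equation}\label{energy}
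\|w(t)\|^2+2\int_0^t\int_{\T^3}Q(\nabla w)\,dx\,dz\,ds=\|w_0\|^2\qquad\forall t\ge0,
\end{equation}
where
\begin{equation}\label{Q}
Q(\xi):=\mu\big(|\xi^+|^2+|\xi^-|^2\big)+2\kappa\,\xi^+\cdot\xi^-\ \ge\ \min\{\nu,\eta\}\,|\xi|^2 .
\end{equation}
This is the usual energy balance, since $|w|^2=2(|u|^2+|b|^2)$ and $Q(\nabla w)=2(\nu|\nabla u|^2+\eta|\nabla b|^2)$. It controls no derivative in $z$. It is also supercritical. On the whole space the equations are invariant under $w\mapsto\lambda w(\lambda^2t,\lambda x,\lambda^2z)$, which multiplies the energy by $\lambda^{-2}$. The corresponding factor for the three-dimensional Navier--Stokes equations is $\lambda^{-1}$.

The system arises from incompressible MHD in a periodic box of length $2\pi/\eps$, with guide field $\eps^{-1}e_3$ and isotropic diffusion. After rescaling the box to $\T^3$, and with $\nabla_\eps:=(\nabla,\eps\partial_z)$, the latter reads
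\begin{equation}\label{MHD}\tag{MHD$_\eps$}
\begin{aligned}
(\partial_t\mp\partial_z)w_\eps^\pm+w_\eps^\mp\cdot\nabla_\eps w_\eps^\pm+\nabla_\eps p_\eps&=(\Delta+\eps^2\partial_z^2)(\mu w_\eps^\pm+\kappa w_\eps^\mp),\\
\nabla_\eps\cdot w_\eps^\pm&=0,\\
w_\eps^\pm(0,\cdot)&=w_{0,\eps}^\pm .
\end{aligned}
\end{equation}
The parallel diffusion therefore disappears in the very limit that produces the model.

\subsection{Main results}

By a \emph{finite energy datum} we mean a pair $w_0^\pm=(v_0^\pm,\theta_0^\pm)\in L^2(\T^3;\R^3)$ with $\Div v_0^\pm=0$. All statements hold for arbitrary $\nu,\eta>0$.

\begin{theorem}\label{T:exist}
For every finite energy datum $w_0$ there is a global weak solution to \eqref{RMHD}, in the sense of Definition \ref{D:weak}. It belongs to $C([0,\infty);L^2(\T^3))$ and satisfies \eqref{energy}.
\end{theorem}

The last two properties do not depend on the construction. Definition \ref{D:weak} asks only that $w$ and $\nabla w$ be square integrable on bounded time intervals. It assumes neither an energy inequality nor a bound in $L^\infty_tL^2$. To state the general result, set
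\[
F^\pm:=\mu\nabla w^\pm+\kappa\nabla w^\mp,
\]
and denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_{L^q_x}$ the scalar product and the norms in the variable $x$ alone. These are functions of $(t,z)$.

\begin{theorem}\label{T:energy}
Let $w$ be any weak solution to \eqref{RMHD}. After a modification on a null set, the following hold.
\begin{itemize}
\item[(a)] For almost every $\alpha\in\T$ and all $t\ge0$,
\begin{equation}\label{slice}
\|w^\pm\|_{L^2_x}^2(t,\alpha\mp t)+2\int_0^t\langle F^\pm,\nabla w^\pm\rangle(s,\alpha\mp s)\,ds=\|w_0^\pm\|_{L^2_x}^2(\alpha).
\end{equation}
\item[(b)] The energy does not concentrate along the field: there are $m^\pm\in L^1(\T)$ such that $\|w^\pm\|_{L^2_x}^2(t,z)\le m^\pm(z\pm t)$ for all $t\ge0$ and almost every $z$.
\item[(c)] We have $w\in C([0,\infty);L^2(\T^3))$, $w(0)=w_0$, and \eqref{energy} holds.
\item[(d)] With $p=(-\Delta)^{-1}\Div\Div(v^+\otimes v^-)$, the local balances
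\begin{equation}\label{local}
(\partial_t\mp\partial_z)\frac{|w^\pm|^2}{2}+\Div\Big(\frac{|w^\pm|^2}{2}v^\mp+p\,v^\pm-(F^\pm)^Tw^\pm\Big)+F^\pm:\nabla w^\pm=0
\end{equation}
hold in distributions on $(0,\infty)\times\T^3$, and the fluxes are locally integrable.
\end{itemize}
\end{theorem}

The same information yields partial regularity. Only perpendicular derivatives can be gained (see Section \ref{S:examples}).

\begin{theorem}\label{T:partial}
Let $w$ be any weak solution to \eqref{RMHD}. There is a bounded and relatively closed set $S\subset(0,\infty)\times\T$, of zero one-dimensional Hausdorff measure, such that
\[
w\in L^2_{\rm loc}\big(((0,\infty)\times\T)\setminus S\,;H^\ell(\T^2)\big)\qquad\forall\ell\ge1 .
\]
If $\nabla w_0\in L^2(\T^3)$, then $T_*:=\inf\{t:(t,z)\in S\text{ for some }z\}\in(0,\infty]$, and every weak solution with datum $w_0$ coincides with $w$ on $[0,T_*)$.
\end{theorem}

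Finally, we justify the model for data of merely finite energy.

\begin{theorem}\label{T:limit}
Let $w_\eps$ be Leray--Hopf solutions to \eqref{MHD}, in the sense of Definition \ref{D:LH}, with $w_{0,\eps}\to w_0$ in $L^2(\T^3)$ as $\eps\to0$. There are a subsequence and a weak solution $w$ to \eqref{RMHD} with datum $w_0$ such that, for all $T<\infty$,
\begin{itemize}
\item[(a)] $w_\eps\to w$ in $C([0,T];L^2(\T^3))$ and $\nabla w_\eps\to\nabla w$ in $L^2((0,T)\times\T^3)$;
\item[(b)] $\eps^2\int_0^T\|\partial_zw_\eps\|^2\,dt\to0$, and the difference between the two sides of the energy inequality \eqref{LH} tends to zero uniformly on $[0,T]$.
\end{itemize}
\end{theorem}

\subsection{Related literature and new contributions}

Reduced MHD is a basic model for magnetically confined plasmas and for Alfv\'enic turbulence; see \cite{Sch} for the physical background. Guillard \cite{Gu} derived it for smooth solutions as a singular limit of hyperbolic systems. The work closest to ours is that of Besse and Cheverry \cite{BC}, who obtain weak solutions of reduced MHD as limits of compressible flows, in a regime where diffusion is retained along the guide field as well. To our knowledge, the literature contains neither existence nor the energy equality in the energy class for \eqref{RMHD}.

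Both questions are known difficulties for related systems. For the three-dimensional Navier--Stokes equations the energy equality is classically obtained under an additional hypothesis, such as Lions' condition $u\in L^4_{t,x}$ \cite{Li}. Its possible local failure is measured by the defect of Duchon and Robert \cite{DR}. When the viscosity is only horizontal, the theory started in \cite{CDGG} assumes vertical regularity of the datum, because the energy gives no compactness in that direction. Demmel and Wiedemann \cite{DW} recently proved the energy equality for all energy class solutions of the two-dimensional anisotropic system, and they point out that existence for arbitrary $L^2$ data is unknown even there. In three dimensions, Ye, Wei and Wang \cite{YWW} obtain the equality under additional conditions on the solution.

Theorems \ref{T:exist} and \ref{T:energy} settle both questions for \eqref{RMHD}, with no smallness, symmetry or extra integrability. The idea is the following. Restricted to a line $z=\alpha-t$, the field $w^+$ solves a linear two-dimensional equation whose drift is the trace of $v^-$. By Fubini's theorem this drift lies in $L^2_tH^1_x$ for almost every $\alpha$, and this turns out to be enough to eliminate the nonlinear energy flux on that line. The resulting bound on the flux is not known to be integrable in $\alpha$, so the order of operations matters. We first remove the regularization line by line. What remains is the quadratic identity \eqref{slice}, which can be integrated in $\alpha$ and gives equi-integrability of the energy density in $z$, uniformly in time.

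Several tools are borrowed. The separation of counter-propagating Alfv\'en waves goes back, in the mathematical literature, to Bardos, Sulem and Sulem \cite{BSS}, and it underlies the perturbative results \cite{HXY,CL,WZ}. Energies of transverse slices are also used by Giardi \cite{Gi} in a uniqueness argument for ideal MHD. We pass to the limit in the nonlinearity by the div--curl lemma of Murat and Tartar \cite{Mu,T79}. The norm in Section \ref{S:char} is modelled on the one introduced by Tartar \cite{T80} for semilinear hyperbolic systems. The commutator is of the type used in \cite{DL,CET}. The proof of Theorem \ref{T:partial} follows the strategy of Leray's structure theorem \cite{Le}, localized by means of a scaled dissipation as in \cite{CKN}.

\section{Notations and preliminaries}

Constants denoted by $C$ may depend on $\nu$ and $\eta$. The Fourier variables dual to $(x,z)$ are $(k,n)\in\Z^2\times\Z$. We set
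\[
H:=\{g\in L^2(\T^2;\R^3):\partial_1g_1+\partial_2g_2=0\}.
\]
We shall use Ladyzhenskaya's inequality in the form
\begin{equation}\label{Lady}
\|g\|_{L^4((0,T)\times\T^2)}^2\le C\|g\|_{L^\infty(0,T;L^2(\T^2))}\|g\|_{L^2(0,T;H^1(\T^2))}.
\end{equation}
The changes of variables $(t,\alpha)\mapsto(t,\alpha\mp t)$ preserve the Lebesgue measure on $[0,\infty)\times\T$. The reflection $z\mapsto-z$ exchanges the roles of $w^+$ and $w^-$, so we often treat the upper sign only.

\subsection{Weak solutions to \eqref{RMHD} and \eqref{MHD}}

\begin{definition}\label{D:weak}
Let $w_0$ be a finite energy datum. A pair $w^\pm=(v^\pm,\theta^\pm)$ is a weak solution to \eqref{RMHD} if $w,\nabla w\in L^2((0,T)\times\T^3)$ for all $T<\infty$, $\Div v^\pm=0$, and
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_{\T^3}\Big(w^\pm\cdot\big(\partial_t\varphi\mp\partial_z\varphi+v^\mp\cdot\nabla\varphi\big)-F^\pm:\nabla\varphi\Big)=-\int_{\T^3}w_0^\pm\cdot\varphi(0)
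\end{equation}
for all $\varphi\in C_c^\infty([0,\infty)\times\T^3;\R^3)$ with $\partial_1\varphi_1+\partial_2\varphi_2=0$.
\end{definition}

By expanding $\varphi$ in Fourier series, it suffices to check \eqref{weak} for
\begin{equation}\label{modes}
\varphi=\chi(t)e^{i(k\cdot x+nz)}\xi,\qquad \chi\in C_c^\infty([0,\infty)),\quad k_1\xi_1+k_2\xi_2=0.
\end{equation}

\begin{definition}\label{D:LH}
Let $\eps\in(0,1]$ and let $w_{0,\eps}^\pm\in L^2(\T^3;\R^3)$ satisfy $\nabla_\eps\cdot w_{0,\eps}^\pm=0$. A Leray--Hopf solution to \eqref{MHD} is a pair $w_\eps\in L^2_{\rm loc}([0,\infty);H^1(\T^3))$, weakly continuous in time with values in $L^2(\T^3)$, such that $w_\eps(0)=w_{0,\eps}$, $\nabla_\eps\cdot w_\eps^\pm=0$, the equations hold against smooth test fields with $\nabla_\eps\cdot\varphi=0$, and
\begin{equation}\label{LH}
\|w_\eps(t)\|^2+2\int_0^t\int_{\T^3}\big(Q(\nabla w_\eps)+\eps^2Q(\partial_zw_\eps)\big)\le\|w_{0,\eps}\|^2\qquad\forall t\ge0 .
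\end{equation}
\end{definition}

In the variable $x_3=z/\eps$ these are the usual Leray--Hopf solutions of viscous resistive MHD, which exist for all such data \cite{ST}.

\subsection{A two-dimensional energy identity}

In the next lemma neither the solution nor the drift is assumed to be bounded in time with values in $L^2$.

Fix a real even Schwartz function $\rho$ on $\R^2$ whose Fourier transform is supported in the unit ball, with $0\le\hat\rho\le1$ and $\hat\rho(0)=\int\rho=1$. For $\delta\in(0,1]$ put $\rho_\delta=\delta^{-2}\rho(\cdot/\delta)$ and $g_\delta=\rho_\delta*g$. On $\T^2$ this is the Fourier multiplier $\hat\rho(\delta k)$.

\begin{lemma}\label{L:planar}
Let $a\in L^2(0,T;H^1(\T^2;\R^2))$ be divergence free, $F\in L^2((0,T)\times\T^2)$, $f\in L^{4/3}((0,T)\times\T^2)$ and $g_0\in H$. Let $g\in L^2(0,T;H\cap H^1(\T^2))$ satisfy
\begin{equation}\label{planarweak}
\langle g(t),\phi\rangle=\langle g_0,\phi\rangle+\int_0^t\big(\langle f-a\cdot\nabla g,\phi\rangle-\langle F,\nabla\phi\rangle\big)\,ds\qquad\text{for a.e. }t,
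\end{equation}
for every trigonometric polynomial $\phi\in H$. Then the right hand side of \eqref{planarweak} defines a representative $g\in C([0,T];H)$, and
\begin{equation}\label{planarenergy}
\|g(t)\|_{L^2_x}^2+2\int_0^t\langle F,\nabla g\rangle\,ds=\|g_0\|_{L^2_x}^2+2\int_0^t\langle f,g\rangle\,ds\qquad\forall t\in[0,T].
\end{equation}
Moreover, the commutator $r_\delta:=a\cdot\nabla g_\delta-(a\cdot\nabla g)_\delta$ satisfies
\begin{equation}\label{fluxzero}
r_\delta\cdot g_\delta\to0\qquad\text{in }L^1((0,T)\times\T^2)\text{ as }\delta\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $a\cdot\nabla g\in L^1((0,T)\times\T^2)$, formula \eqref{planarweak} provides absolutely continuous representatives of the Fourier coefficients of $g$. We use them to define $g_\delta(t)$ for every $t$. This is an absolutely continuous curve in a finite dimensional subspace of $H$. As $\langle a\cdot\nabla g_\delta,g_\delta\rangle=0$, we have
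\begin{equation}\label{mollified}
\|g_\delta(t)\|_{L^2_x}^2+2\int_0^t\langle F_\delta,\nabla g_\delta\rangle\,ds=\|(g_0)_\delta\|_{L^2_x}^2+2\int_0^t\langle f_\delta+r_\delta,g_\delta\rangle\,ds .
\end{equation}
From the formula
\[
r_\delta(x)=\int_{\R^2}\rho_\delta(y)\big(a(x)-a(x-y)\big)\cdot\nabla g(x-y)\,dy
\]
we get $\|r_\delta\|_{L^1_x}\le C\delta\|\nabla a\|_{L^2_x}\|\nabla g\|_{L^2_x}$. The spectrum of $g_\delta$ lies in $\{|k|\le1/\delta\}$, so the Cauchy--Schwarz inequality for its Fourier series gives
\[
\|g_\delta\|_{L^\infty_x}\le C\min\Big\{\delta^{-1}\|g_\delta\|_{L^2_x},\ \sqrt{\log(2/\delta)}\,\|g\|_{H^1_x}\Big\}.
\]
Hence, for almost every time,
\begin{equation}\label{fluxbound}
\|r_\delta\cdot g_\delta\|_{L^1_x}\le C\|\nabla a\|_{L^2_x}\|\nabla g\|_{L^2_x}\min\Big\{\|g_\delta\|_{L^2_x},\ \delta\sqrt{\log(2/\delta)}\,\|g\|_{H^1_x}\Big\}.
\end{equation}
Let $Y_\delta:=\max_{t\le T}\|g_\delta(t)\|_{L^2_x}<\infty$. By \eqref{mollified}, the first bound in \eqref{fluxbound} and \eqref{Lady},
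\[
Y_\delta^2\le\|g_0\|_{L^2_x}^2+C\big(\|F\|_{L^2_{t,x}}+Y_\delta\|\nabla a\|_{L^2_{t,x}}\big)\|\nabla g\|_{L^2_{t,x}}+CY_\delta^{1/2}\|f\|_{L^{4/3}_{t,x}}\|g\|_{L^2_tH^1_x}^{1/2}.
\]
Thus $\sup_\delta Y_\delta<\infty$. By Fatou's lemma, the Fourier coefficients define an element $g(t)\in H$ for every $t$. The resulting curve is bounded, hence weakly continuous, and $g\in L^4_{t,x}$ by \eqref{Lady}.

The first bound in \eqref{fluxbound} is now an integrable majorant independent of $\delta$, while the second tends to zero for almost every $t$. Dominated convergence proves \eqref{fluxzero}. Since $g_\delta\to g$ in $L^4_{t,x}\cap L^2_tH^1_x$, $f_\delta\to f$ in $L^{4/3}_{t,x}$ and $F_\delta\to F$ in $L^2_{t,x}$, we can let $\delta\to0$ in \eqref{mollified} to obtain \eqref{planarenergy}. In particular the norm of $g(t)$ is continuous, and so $g$ is strongly continuous.
\end{proof}

\subsection{Estimates along characteristics}\label{S:char}

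For a pair $g=(g^+,g^-)$ of vector valued functions on $(0,1)\times\T^3$ define
\[
\|g\|_X^2:=\sum_\pm\int_\T\esssup_{0<t<1}\|g^\pm\|_{L^2_x}^2(t,\alpha\mp t)\,d\alpha+\int_0^1\|\nabla g\|^2\,dt .
\]
Applying \eqref{Lady} on each line, we find
\begin{equation}\label{L4}
\int_\T\Big(\int_0^1\|g^\pm\|_{L^4_x}^4(t,\alpha\mp t)\,dt\Big)^{1/2}d\alpha\le C\|g\|_X^2 .
\end{equation}
The functional $\|\cdot\|_X$ is lower semicontinuous under strong $L^2$ convergence; for the first term this follows from Fatou's lemma along an almost everywhere convergent subsequence. Being convex, it is also weakly lower semicontinuous.

The transversality of the two families of characteristics gives the following estimate.

\begin{lemma}\label{L:tri}
For any three pairs $g_1,g_2,g_3$,
\[
\int_0^1\int_\T\|g_1^\mp\|_{L^2_x}\|g_2^\pm\|_{L^4_x}\|g_3^\pm\|_{L^4_x}\,dz\,dt\le C\|g_1\|_X\|g_2\|_X\|g_3\|_X .
\]
\end{lemma}

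\begin{proof}
Let $M(\beta):=\esssup_{0<t<1}\|g_1^-\|_{L^2_x}^2(t,\beta+t)$. For almost every $\alpha$,
\[
\int_0^1\|g_1^-\|_{L^2_x}^2(t,\alpha-t)\,dt\le\int_0^1M(\alpha-2t)\,dt\le\frac12\|g_1\|_X^2 .
\]
Now use H\"older's inequality with exponents $2,4,4$ on the line $z=\alpha-t$, followed by the Cauchy--Schwarz inequality in $\alpha$ and \eqref{L4}.
\end{proof}

Given a $1$-Lipschitz function $h:\T\to[0,1]$, let
\[
\Omega_h:=\{(t,z):0\le t<h(z)\}.
\]

\begin{lemma}\label{L:linear}
Let $g$ be a pair with $g,\nabla g\in L^2((0,1)\times\T^3)$, let $g_0\in L^2(\T^3)$ and $\sigma^\pm\in L^1((0,1)\times\T)$. Suppose that, for almost every $\alpha$ and all $t\in[0,1]$,
\[
\|g^\pm\|_{L^2_x}^2(t,\alpha\mp t)+2\int_0^t\Big(\langle\mu\nabla g^\pm+\kappa\nabla g^\mp,\nabla g^\pm\rangle-\sigma^\pm\Big)(s,\alpha\mp s)\,ds=\|g_0^\pm\|_{L^2_x}^2(\alpha).
\]
Then, with a constant independent of $h$,
\[
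\|\one_{\Omega_h}g\|_X^2\le CR,\qquad R:=\|\one_{\{h>0\}}g_0\|^2+\int_{\Omega_h}\big(|\sigma^+|+|\sigma^-|\big)\,dz\,dt .
\]
\end{lemma}

\begin{proof}
The function $t\mapsto t-h(\alpha\mp t)$ is nondecreasing. Hence the line $z=\alpha\mp t$ lies in $\Omega_h$ exactly for $t$ in an interval $[0,\tau^\pm(\alpha))$, which is empty if and only if $h(\alpha)=0$. Evaluate the two identities at $t=\tau^\pm(\alpha)$, integrate over $\{h>0\}$ and add. This gives $\int_{\Omega_h}\int_{\T^2}Q(\nabla g)\le R$, and \eqref{Q} bounds the gradient part of the norm. Next take the supremum over $t<\tau^\pm(\alpha)$ in each identity and integrate in $\alpha$. The result is at most $2R+C\int_{\Omega_h}\int_{\T^2}|\nabla g|^2\le CR$.
\end{proof}

\subsection{Weak continuity of the nonlinearity}

We use the following case of the div--curl lemma \cite{Mu,T79}. If $a_j\rightharpoonup a$ and $c_j\rightharpoonup c$ in $L^2((0,T)\times\T)$, and if $(\partial_t-\partial_z)a_j$ and $(\partial_t+\partial_z)c_j$ are relatively compact in $H^{-1}((0,T)\times\T)$, then $a_jc_j\to ac$ in distributions. This is the usual statement for the planar fields $(a_j,-a_j)$ and $(c_j,-c_j)$.

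\begin{proposition}\label{P:divcurl}
Let $w_j$ be bounded in $L^\infty(0,T;L^2(\T^3))$, with $\nabla w_j$ bounded and $w_j\rightharpoonup w$ in $L^2((0,T)\times\T^3)$. Assume that
\[
(\partial_t\mp\partial_z)w_j^\pm=A_j^\pm+\partial_zB_j^\pm,
\]
where $B_j^\pm\to0$ in $L^2((0,T)\times\T^3)$ and
\begin{equation}\label{Abound}
\sup_j\int_0^T\sup_{n\in\Z}\big|\widehat{A_j^\pm}(t,k,n)\big|^2\,dt<\infty\qquad\forall k\in\Z^2 .
\end{equation}
Then $\int_0^T\int_{\T^3}\varphi\,w_j^+\otimes w_j^-\to\int_0^T\int_{\T^3}\varphi\,w^+\otimes w^-$ for every $\varphi\in C^\infty([0,T]\times\T^3)$.
\end{proposition}

\begin{proof}
The products are bounded in $L^\infty(0,T;L^1(\T^3))$, so we may assume that $\varphi$ vanishes near $t=0$ and $t=T$. Write $w_j^\pm=\sum_kw_{j,k}^\pm(t,z)e^{ik\cdot x}$. By \eqref{Abound}, the $k$-th coefficient of $A_j^\pm$ is bounded in $L^2(0,T;H^{-3/4}(\T))$. This space embeds compactly in $H^{-1}((0,T)\times\T)$, by duality from the compact embedding of $H^1_0((0,T)\times\T)$ in $L^2(0,T;H^{3/4}(\T))$. The $k$-th coefficient of $\partial_zB_j^\pm$ tends to zero in $H^{-1}$. The div--curl lemma therefore gives
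\[
w_{j,k}^+\otimes w_{j,k'}^-\to w_k^+\otimes w_{k'}^-\quad\text{in distributions},\qquad\forall k,k'\in\Z^2 .
\]
This proves the claim for the fields truncated to $|k|\le K$. The remainders have norm at most $C/K$ in $L^2((0,T)\times\T^3)$, uniformly in $j$, because the perpendicular gradients are bounded. We conclude by letting $K\to\infty$.
\end{proof}

\section{Proof of the main theorems}

We start with existence, taking Theorem \ref{T:energy} for granted for the moment.

\begin{proof}[Proof of Theorem \ref{T:exist}]
Let $H_N$ be the space of trigonometric polynomials in $H$ with frequencies $|k|\le N$, and let $P_N$ be the orthogonal projection onto $H_N$. It is a Fourier multiplier whose symbol has norm at most one. Let $w_{0,N}$ be the Fourier series of $w_0$ truncated to $|k|,|n|\le N$, and consider
\begin{equation}\label{Galerkin}
(\partial_t\mp\partial_z)w_N^\pm+P_N(v_N^\mp\cdot\nabla w_N^\pm)=\Delta(\mu w_N^\pm+\kappa w_N^\mp),\qquad w_N(0)=w_{0,N}.
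\end{equation}
This is a semilinear hyperbolic system for finitely many functions of $(t,z)$. Picard iteration along characteristics gives a continuous solution with values in $H_N\times H_N$, which extends as long as it remains bounded. The scalar product of \eqref{Galerkin} with $w_N^\pm$ shows that $w_N$ satisfies \eqref{slice}. By Young's inequality, any pair satisfies
\begin{equation}\label{Young}
-2\langle F^\pm,\nabla w^\pm\rangle\le\frac{\kappa^2}{2\mu}\|\nabla w^\mp\|_{L^2_x}^2 .
\end{equation}
Since $\|\nabla w_N\|_{L^2_x}\le N\|w_N\|_{L^2_x}$, Gr\"onwall's lemma bounds $\sup_z\|w_N\|_{L^2_x}$ on finite time intervals. Thus $w_N$ is global. Integrating \eqref{slice} in $\alpha$ and adding the two signs, we see that it satisfies \eqref{energy}.

Pass to a subsequence such that $w_N\rightharpoonup w$ and $\nabla w_N\rightharpoonup\nabla w$ in $L^2((0,T)\times\T^3)$ for all $T$. We have $(\partial_t\mp\partial_z)w_N^\pm=A_N^\pm$ with
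\[
\big|\widehat{A_N^\pm}(t,k,n)\big|\le C\|w_N(t)\|\big(\|\nabla w_N(t)\|+|k|^2\big),
\]
so Proposition \ref{P:divcurl} applies. For a test field \eqref{modes} and $N\ge|k|$, the pair $w_N$ satisfies \eqref{weak} with datum $w_{0,N}$. Hence $w$ is a weak solution with datum $w_0$. The remaining assertions follow from Theorem \ref{T:energy}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:energy}]
For a function $G(t,x,z)$ write $G|_\alpha(t,x):=G(t,x,\alpha-t)$.

\step{1}: restriction to characteristics.

By Fubini's theorem, for almost every $\alpha$ we have $w_0^+(\cdot,\alpha)\in H$ and $w^\pm|_\alpha\in L^2(0,T;H\cap H^1(\T^2))$ for all $T$. For these $\alpha$ set
\[
g=w^+|_\alpha,\qquad a=v^-|_\alpha,\qquad F=F^+|_\alpha,\qquad g_0=w_0^+(\cdot,\alpha).
\]
Insert $\varphi=\chi(t)\psi(z+t)\phi(x)$ in \eqref{weak}, where $\chi\in C_c^\infty([0,\infty))$, $\psi\in C^\infty(\T)$ and $\phi\in H$ is a trigonometric polynomial. Since $(\partial_t-\partial_z)\varphi=\chi'\psi\phi$, we obtain
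\[
\int_\T\psi(\alpha)\Big[\chi(0)\langle g_0,\phi\rangle+\int_0^\infty\Big(\chi'\langle g,\phi\rangle-\chi\langle a\cdot\nabla g,\phi\rangle-\chi\langle F,\nabla\phi\rangle\Big)dt\Big]d\alpha=0 .
\]
The bracket is integrable in $\alpha$ and $\psi$ is arbitrary, so the bracket vanishes almost everywhere. Let $\phi$ run through a trigonometric basis of $H$, and let $\chi$ run through a countable family which is $C^1$-dense in $C_c^\infty([0,T))$ for every integer $T$. We find a single null set of $\alpha$ outside which \eqref{planarweak} holds, with $f=0$, for all $\phi$ and all $T$.

Lemma \ref{L:planar} now shows that $w^+|_\alpha\in C([0,\infty);H)$ and that \eqref{slice} holds. This representative is jointly measurable, because its Fourier coefficients are given by the integrals in \eqref{planarweak}. The lower sign is symmetric, and (a) is proved.

\step{2}: non-concentration and the energy equality.

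Each term in \eqref{slice} is integrable in $\alpha$. Integrating and adding the two signs gives \eqref{energy}, and in particular $\nabla w\in L^2((0,\infty)\times\T^3)$. Therefore
\[
m^\pm(\alpha):=\|w_0^\pm\|_{L^2_x}^2(\alpha)+\frac{\kappa^2}{2\mu}\int_0^\infty\|\nabla w^\mp\|_{L^2_x}^2(s,\alpha\mp s)\,ds
\]
belongs to $L^1(\T)$, and (b) follows from \eqref{slice} and \eqref{Young}.

For almost every $\alpha$ the curve $t\mapsto w^+|_\alpha(t)$ is continuous in $L^2(\T^2)$, starts from $w_0^+(\cdot,\alpha)$, and has squared norm at most $m^+(\alpha)$. By dominated convergence, $t\mapsto w^+(t,\cdot,\cdot-t)$ is continuous in $L^2(\T^3)$. Translations act continuously on $L^2(\T^3)$, so $w^+$ is continuous too. The same applies to $w^-$, which proves (c). By continuity, for every $s\ge0$ the shifted pair $w(s+\cdot)$ is a weak solution with datum $w(s)$. Moreover, (b) gives
\begin{equation}\label{finiteX}
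\|w(s+\cdot)\|_X<\infty\qquad\forall s\ge0 .
\end{equation}

\step{3}: the local balance.

The Calder\'on--Zygmund inequality on $\T^2$ yields $\|p\|_{L^{4/3}_x}\le C\|w^-\|_{L^2_x}\|w^+\|_{L^4_x}$. Hence
\[
\int_{\T^2}\big(|w^+|^2|v^-|+|p||v^+|\big)\,dx\le C\|w^-\|_{L^2_x}\|w^+\|_{L^4_x}^2 .
\]
By Lemma \ref{L:tri} and \eqref{finiteX}, the flux in \eqref{local} is integrable on bounded time intervals.

Fix $\alpha$ as in Step 1, and put $q=p|_\alpha$ and $v=v^+|_\alpha$. Locally in time, $g\in L^4_{t,x}$, $a\in L^2_{t,x}$ and $q\in L^{4/3}_{t,x}$. By \eqref{planarweak} and the definition of $p$, we have $\partial_tg+a\cdot\nabla g+(\nabla q,0)=\Div F$ in distributions. Mollifying and multiplying by $g_\delta$,
\[
\partial_t\frac{|g_\delta|^2}{2}+\Div\Big(\frac{|g_\delta|^2}{2}a+q_\delta v_\delta-F_\delta^Tg_\delta\Big)+F_\delta:\nabla g_\delta=r_\delta\cdot g_\delta .
\]
All the products on the left converge in $L^1_{\rm loc}$, and the right hand side vanishes in the limit by \eqref{fluxzero}. Test the limiting identity with $\zeta|_\alpha$, where $\zeta\in C_c^\infty((0,\infty)\times\T^3)$, and integrate in $\alpha$. This is \eqref{local}.
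\end{proof}

Partial regularity will follow from the next proposition. Its smallness condition is scale invariant and involves no derivative in $z$. In particular, a datum can be localized by multiplying it by the indicator function of an interval.

\begin{proposition}\label{P:small}
For every integer $\ell\ge1$ there is $c_\ell>0$ with the following property. For each finite energy datum $\tilde w_0$ with $\|\nabla\tilde w_0\|\le c_\ell$ there is a weak solution $\tilde w$ with datum $\tilde w_0$ such that
\begin{itemize}
\item[(i)] $\|t^{(j-1)/2}\nabla^j\tilde w\|_X<\infty$ for $1\le j\le\ell$;
\item[(ii)] if $h:\T\to[0,1]$ is $1$-Lipschitz and $w$ is any weak solution with $w_0=\tilde w_0$ on $\T^2\times\{h>0\}$, then $w(t,\cdot,z)=\tilde w(t,\cdot,z)$ for almost every $(t,z)\in\Omega_h$.
\end{itemize}
\end{proposition}

\begin{proof}
\underline{\textsc{Proof of (i)}}. Let $w_N$ solve \eqref{Galerkin} for the datum $\tilde w_0$, and let
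\[
W_j:=t^{(j-1)/2}\nabla^jw_N .
\]
Apply a perpendicular derivative $\partial^\beta$ of order $j$ to \eqref{Galerkin} and take the scalar product with $t^{j-1}\partial^\beta w_N^\pm\in H_N$. The projection disappears, and the term $\langle v_N^\mp\cdot\nabla\partial^\beta w_N^\pm,\partial^\beta w_N^\pm\rangle$ vanishes. Summing over the derivatives, we see that $W_j$ satisfies the identities of Lemma \ref{L:linear}, with zero datum if $j\ge2$, and with
\[
|\sigma^\pm|\le\frac{j-1}{2}\,t^{j-2}\|\nabla^jw_N^\pm\|_{L^2_x}^2+C_j\sum_{i=1}^j\|W_i^\mp\|_{L^2_x}\|W_{j+1-i}^\pm\|_{L^4_x}\|W_j^\pm\|_{L^4_x}.
\]
Here we used Leibniz' rule and $t^{j-1}=t^{(i-1)/2}\,t^{(j-i)/2}\,t^{(j-1)/2}$.

Take first $j=1$, and put $Y(T):=\|\one_{\{t<T\}}W_1\|_X$ for $0<T\le1$. Lemma \ref{L:linear} with $h\equiv T$ and Lemma \ref{L:tri} give
\[
Y(T)^2\le C_0\|\nabla\tilde w_0\|^2+C_0Y(T)^3
\]
for some $C_0\ge1$ independent of $N$ and $T$. The function $Y$ is continuous and $Y(0^+)\le c_\ell$. If $c_\ell$ is small, the bound $Y\le2\sqrt{C_0}\,c_\ell$ implies the better bound $Y\le\sqrt{2C_0}\,c_\ell$. By continuity,
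\begin{equation}\label{W1}
\|W_1\|_X\le2\sqrt{C_0}\,c_\ell .
\end{equation}
For $j\ge2$ we have $\int_0^1t^{j-2}\|\nabla^jw_N\|^2\,dt\le\|W_{j-1}\|_X^2$, and the same two lemmas give
\[
\|W_j\|_X^2\le C_j\Big(\|W_{j-1}\|_X^2+\|W_1\|_X\|W_j\|_X^2+\|W_j\|_X\sum_{i=2}^{j-1}\|W_i\|_X\|W_{j+1-i}\|_X\Big).
\]
After decreasing $c_\ell$, the second term can be absorbed for all $j\le\ell$. By induction, $\|W_j\|_X$ is bounded uniformly in $N$ for these $j$. Let $\tilde w$ be the weak solution obtained from $w_N$ in the proof of Theorem \ref{T:exist}. Weak lower semicontinuity gives (i), and by \eqref{W1} also $\|\nabla\tilde w\|_X\le2\sqrt{C_0}\,c_\ell$.

\underline{\textsc{Proof of (ii)}}. Let $d=w-\tilde w$. By \eqref{finiteX}, $\|d\|_X<\infty$. Subtract the equations obtained for $w$ and $\tilde w$ in Step 1 of the proof of Theorem \ref{T:energy}. On almost every line $z=\alpha\mp t$, the field $d^\pm$ solves \eqref{planarweak} with
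\[
a=v^\mp,\qquad F=\mu\nabla d^\pm+\kappa\nabla d^\mp,\qquad f=-(v^\mp-\tilde v^\mp)\cdot\nabla\tilde w^\pm .
\]
On almost every such line we have $d^\mp\in L^2_{t,x}$, and $\nabla\tilde w^\pm\in L^4_{t,x}$ for $t\in(0,1)$ by \eqref{L4}. Thus $f\in L^{4/3}_{t,x}$ and Lemma \ref{L:planar} applies. It shows that $d$ satisfies the identities of Lemma \ref{L:linear} with
\[
|\sigma^\pm|\le\|d^\mp\|_{L^2_x}\|\nabla\tilde w^\pm\|_{L^4_x}\|d^\pm\|_{L^4_x},
\]
which is integrable by Lemma \ref{L:tri}. The datum of $d$ vanishes on $\T^2\times\{h>0\}$, so
\[
\|\one_{\Omega_h}d\|_X^2\le C\|\nabla\tilde w\|_X\|\one_{\Omega_h}d\|_X^2\le Cc_\ell\|\one_{\Omega_h}d\|_X^2 .
\]
If $c_\ell$ is small enough, this forces $\one_{\Omega_h}d=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:partial}]
Let $D:=\|\nabla w\|_{L^2_x}^2\in L^1((0,\infty)\times\T)$, and let $R_r(t,z)$ be the square of side $2r$ centred at $(t,z)$. Define
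\[
S:=\Big\{(t,z)\in(0,\infty)\times\T:\ \limsup_{r\to0}\frac1r\int_{R_r(t,z)}D>0\Big\}.
\]
For any locally integrable function of two variables, the set so defined has zero one-dimensional Hausdorff measure \cite[Section 2.4.3]{EG}.

\step{1}: regularity outside $S$.

Let $(t_0,z_0)\notin S$ and $\ell\ge1$. Choose $r<\min\{t_0,1\}$ with $\int_{R_r(t_0,z_0)}D<rc_\ell^2/4$, and let $J=(z_0-r,z_0+r)$. There is $s\in(t_0-r/2,t_0-r/4)$ such that
\begin{equation}\label{smallJ}
\|\one_J\nabla w(s)\|\le c_\ell .
\end{equation}
Since $\one_J$ depends only on $z$, the pair $\tilde w_0=\one_Jw(s)$ is a finite energy datum with $\|\nabla\tilde w_0\|\le c_\ell$. Apply Proposition \ref{P:small} to this datum, to the solution $w(s+\cdot)$ and to $h(z)=(r-\operatorname{dist}(z,z_0))_+$. It follows that $w=\tilde w(\cdot-s)$ over the open triangle
\[
\mathcal T:=\{(t,z):0<t-s<r-\operatorname{dist}(z,z_0)\},
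\]
which contains $(t_0,z_0)$. By (i), $w$ is square integrable with values in $H^\ell(\T^2)$ near $(t_0,z_0)$.

\step{2}: $S$ is closed and bounded.

Since $\|\nabla\tilde w\|_X<\infty$, there are $M^\pm\in L^1(\T)$ such that
\begin{equation}\label{Dmajorant}
D(t,z)\le M^+(z+t)+M^-(z-t)\qquad\text{for a.e. }(t,z)\in\mathcal T .
\end{equation}
Hence, at every point $(t,z)\in\mathcal T$ and for small $r'$,
\[
\frac1{r'}\int_{R_{r'}(t,z)}D\le2\sum_\pm\int_{z\pm t-2r'}^{z\pm t+2r'}M^\pm(\alpha)\,d\alpha\longrightarrow0\qquad\text{as }r'\to0 .
\]
So $\mathcal T\cap S=\emptyset$, and $S$ is relatively closed. Next, $D$ is integrable on $(0,\infty)\times\T$. For every sufficiently large $t_0$ there is therefore $s\in(t_0-\frac12,t_0-\frac14)$ with $\|\nabla w(s)\|\le c_1$. The same argument with $\tilde w_0=w(s)$ and $h\equiv1$ shows that $S$ does not meet $\{t_0\}\times\T$.

\step{3}: uniqueness before $T_*$.

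Suppose that $\nabla w(s)\in L^2(\T^3)$ at some time $s\ge0$. By absolute continuity of the integral, there is $r\in(0,1)$ such that \eqref{smallJ} holds with $\ell=1$ for every $z_0\in\T$. The corresponding triangles cover $(s,s+r)\times\T$. Thus $S$ does not meet this strip, and by Proposition \ref{P:small}(ii) every weak solution equal to $w$ at time $s$ coincides with $w$ there. Taking $s=0$ gives $T_*>0$.

If $0<s<T_*$, finitely many triangles on which a bound \eqref{Dmajorant} holds cover a neighbourhood of $\{s\}\times\T$. Then $\|\nabla w(t)\|$ is essentially bounded for $t$ near $s$, and the continuity of $w$ in $L^2(\T^3)$ implies $\nabla w(s)\in L^2(\T^3)$. Consequently, another weak solution which agrees with $w$ on $[0,s]$, for some $s\in[0,T_*)$, agrees with it on a longer interval. Both solutions are continuous in time, so they agree on $[0,T_*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:limit}]
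By \eqref{LH}, $w_\eps$ is bounded in $L^\infty(0,\infty;L^2(\T^3))$ and $\nabla_\eps w_\eps$ is bounded in $L^2((0,\infty)\times\T^3)$. Along a subsequence, $w_\eps\rightharpoonup w$ and $\nabla w_\eps\rightharpoonup\nabla w$ in $L^2((0,T)\times\T^3)$ for all $T$. From $\Div v_\eps^\pm=-\eps\partial_z\theta_\eps^\pm$ we get $\Div v^\pm=0$. In the same way, $w_0$ is a finite energy datum.

\step{1}: $w$ is a weak solution.

Let $\mathbb P_\eps$ be the orthogonal projection onto the fields with $\nabla_\eps\cdot\varphi=0$. Its symbol has norm at most one. We have $(\partial_t\mp\partial_z)w_\eps^\pm=A_\eps^\pm+\partial_zB_\eps^\pm$, where
\[
A_\eps^\pm=-\mathbb P_\eps(w_\eps^\mp\cdot\nabla_\eps w_\eps^\pm)+\Delta(\mu w_\eps^\pm+\kappa w_\eps^\mp),\qquad B_\eps^\pm=\eps^2\partial_z(\mu w_\eps^\pm+\kappa w_\eps^\mp).
\]
Here $B_\eps^\pm=O(\eps)$ in $L^2((0,\infty)\times\T^3)$ and
\[
\big|\widehat{A_\eps^\pm}(t,k,n)\big|\le C\|w_\eps(t)\|\big(\|\nabla_\eps w_\eps(t)\|+|k|^2\big).
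\]
Proposition \ref{P:divcurl} identifies the limit of $w_\eps^+\otimes w_\eps^-$ as $w^+\otimes w^-$. The same bounds show that each Fourier coefficient of $w_\eps$ is bounded in $H^1(0,T)$, and hence converges uniformly on $[0,T]$.

Consider a test field \eqref{modes}. If $k\ne0$, replace $\xi$ by
\[
\xi_\eps=\xi-\eps n\xi_3\frac{(k,0)}{|k|^2},
\]
which is orthogonal to $(k,\eps n)$ and tends to $\xi$. If $k=0$ and $n\xi_3=0$, keep $\xi$ unchanged. In both cases we obtain an admissible test field for \eqref{MHD}, and the limit $\eps\to0$ gives \eqref{weak}. By linearity, it remains to consider $k=0$, $n\ne0$ and $\xi=e_3$. The constraint $\nabla_\eps\cdot w_\eps^\pm=0$ makes the $x$-average of $\theta_\eps^\pm$ independent of $z$. The same is then true for $\theta^\pm$ and $\theta_0^\pm$, so both sides of \eqref{weak} vanish. Thus $w$ is a weak solution with datum $w_0$, and Theorem \ref{T:energy} applies to it.

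\step{2}: strong convergence.

Let $t_\eps\to t$ in $[0,T]$. By the uniform convergence of the Fourier coefficients, $w_\eps(t_\eps)\rightharpoonup w(t)$ in $L^2(\T^3)$. Also $\one_{(0,t_\eps)}\nabla w_\eps\rightharpoonup\one_{(0,t)}\nabla w$. By \eqref{LH} and the energy equality for $w$,
\begin{align*}
\limsup_{\eps\to0}\Big(\|w_\eps(t_\eps)\|^2&+2\int_0^{t_\eps}\!\!\int_{\T^3}Q(\nabla w_\eps)+2\eps^2\int_0^{t_\eps}\!\!\int_{\T^3}Q(\partial_zw_\eps)\Big)\\
&\le\|w_0\|^2=\|w(t)\|^2+2\int_0^t\!\!\int_{\T^3}Q(\nabla w).
\end{align*}
The first two terms on the left are weakly lower semicontinuous and the third is nonnegative. Hence the first two converge to their counterparts on the right, and the third tends to zero. Since $Q$ is positive definite, both weak convergences are strong.

The choice $t_\eps=T$ gives the convergence of the gradients and the first assertion of (b). As the sequence $t_\eps$ is arbitrary and $w$ is continuous, $w_\eps\to w$ uniformly on $[0,T]$ in $L^2(\T^3)$. These facts and \eqref{energy} give the second assertion of (b).
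\end{proof}

\section{Comments and remarks}

\subsection{No smoothing along the guide field}\label{S:examples}
Let $\nu=\eta$ and $c^\pm\in L^2(\T)$. The fields
\[
w^\pm(t,x,z)=e^{-\nu t}c^\pm(z\pm t)\,(\sin x_2,0,0)
\]
solve \eqref{RMHD}, since the nonlinear terms vanish. Their parallel profiles never become more regular. In particular a weak solution need not lie in $L^q_{\rm loc}$ for any $q>2$, so the hypotheses of the usual $L^4$ or $L^3$-based criteria for the energy equality can fail. The choice $c^\pm(z)=\sin(nz)$ shows that solutions of bounded energy are not relatively compact in $L^2_{\rm loc}$. This is why compensated compactness is used to identify the limits, and strong convergence is recovered only afterwards.

\subsection{Necessity of the strong convergence of the data}
For $\nu=\eta$ and $\eps=1/n$, the fields
\[
w_\eps^\pm(t,x,z)=e^{-2\nu t}\sin(n(z\pm t))\,(\sin x_2,0,0)
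\]
are smooth solutions to \eqref{MHD} whose data converge weakly to zero. The quantity $\eps^2\int_0^T\|\partial_zw_\eps\|^2dt$ is positive and independent of $n$. Both conclusions of Theorem \ref{T:limit} therefore fail for data which converge only weakly.

\subsection{Further balance laws}
Integrating \eqref{slice} and subtracting the two signs shows that every weak solution satisfies the cross helicity balance
\[
\int_{\T^3}u(t)\cdot b(t)+(\nu+\eta)\int_0^t\int_{\T^3}\nabla u:\nabla b=\int_{\T^3}u_0\cdot b_0 .
\]
If $\nu=\eta$, then $\kappa=0$ and the energy decreases along almost every characteristic. In that case $t\mapsto\int_\T\Phi\big(\|w^\pm\|_{L^2_x}^2(t,z)\big)dz$ is nonincreasing for every weak solution and every nondecreasing $\Phi:[0,\infty)\to[0,\infty)$.

\subsection{Scope of the method}
We do not claim that $S$ is empty, or that weak solutions with general $L^2$ data are unique. The proofs use two features of \eqref{RMHD}: the parallel transport speeds are constant, and each field is advected only by the one moving in the opposite direction. The Navier--Stokes equations with horizontal viscosity have neither feature, and the existence problem raised in \cite{DW} is not addressed here.

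\end{document}
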